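# A short proof of the cell decomposition of the Fulton–MacPherson operad

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $FM$ be the Fulton–MacPherson operad of the plane, with $FM(0)=\emptyset$ and $FM(1)$ a point. Let $\mathcal C$ be the collection of cactus complexes.

**Theorem (Salvatore [S1]).**

1. *$FM(k)$ has a $\Sigma_k$-equivariant regular CW decomposition. Its cells are indexed by trees with $k$ leaves, internal edges of two colours, and vertices labelled by cells of $\mathcal C$.*
2. *Operad composition maps every product of cells onto a cell.*
3. *The operad of cellular chains $C_*(FM)$ is isomorphic to $\Omega B\,C_*(\mathcal C)$.*

**Previous work.** Kontsevich and Soibelman [KS] conjectured a decomposition of this kind. Bottman [B] gave a related construction with different cells. The only proof of the theorem that I know is Salvatore's, and I compare with it; I was not able to search the literature.

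That proof uses the flow of weighted point charges, following Giddings–Wolpert [GW] and Egger. It identifies the moduli space with a space of black-and-white trees, converts these to trees of cacti, and extends the result to the boundary. The resulting cells have two defects: they depend on the weights, and composition rotates them. Two separate constructions on the Boardman–Vogt resolution remove these defects. Both use the isomorphism $FM\cong W(FM)$ from a second paper [S2], and the last requires a new verification of the CW axioms.

**What is new.** I keep Salvatore's weighted flow and his trees of cacti, and simplify the proof in three ways.

* **One short induction removes both defects (§6).** The rotation angles have canonical real lifts. As functions on the combinatorial model they are additive under composition, so they can be scaled to zero. The operad $W(FM)$ and the theorem of [S2] are not used, and the CW axioms are checked only once.
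* **The model is a subspace of a product (§3).** Its two coordinates are read directly from a configuration. There are no black-and-white trees and no case analysis of colliding critical points.
* **One convergence argument proves continuity (§5)**, in the interior and at every boundary stratum.

No result of [S1] or [S2] is assumed. Besides elementary analysis and plane topology, I use uniformization in genus zero and the standard descriptions of $FM$ and $\Omega B$ stated in §2.

Several ingredients are borrowed. Cacti as partitions of an interval, and their weighted composition, come from [MS, K, S3]. The twisted composition rule in §5 is that of framed operads [SW]. Extending an isotopy over a collar is classical.

## 2. Conventions

Operads are indexed by finite sets $I$, and we assume $|I|\ge2$. Every construction below commutes with bijections of finite sets. Cells are open cells. Angles are measured in full turns, and $R_\alpha$ is rotation by $\alpha\in\mathbb R$.

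**Trees.** A *tree* on $I$ is a family $T$ of subsets of size at least 2, containing $I$, in which any two members are nested or disjoint. Its members are *vertices*. Vertices and singletons are *nodes*. A node $S\ne I$ has a parent $S^+$, and a vertex $V$ has a set of children $\langle V\rangle$. The internal edges are indexed by $E(T)=T\setminus\{I\}$.

**Weights.** For $a\in\mathbb R_{>0}^I$ put $a_S=\sum_{i\in S}a_i$. Restricting and summing gives weights $a|S$ on $S$, $a/S$ on $I/S$, and $a^V$ on $\langle V\rangle$. Write $\mathbf 1=(1,\dots,1)$.

**Families.** We use two elementary facts. A continuous family of homeomorphisms between compact metric spaces has a continuous family of inverses. A path of cellular maps induces a constant map on cellular chains.

**The operad $FM$** (see [AS, Si, LV]). Let $\operatorname{Conf}(I)$ be the space of injections $I\to\mathbb C$ modulo translations and positive dilations.

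* **(F1)** $FM(I)$ is a compact metrizable space with dense interior $\operatorname{Conf}(I)$. Rotations act continuously, and $R_\alpha(x\circ y)=R_\alpha x\circ R_\alpha y$.
* **(F2)** Every point is uniquely a composite $\circ_T(x_V)_{V\in T}$ of points $x_V\in\operatorname{Conf}(\langle V\rangle)$.
* **(F3)** Suppose configurations $z^n$ converge to this point, and $i\in V\in T$. Translate so that $z_i^n=0$, and put $r_V^n=\max_{j\in V}|z_j^n|$. For $j\in V$, the point $z_j^n/r_V^n$ converges to the position of the child containing $j$, in a representative of $x_V$. For $j\notin V$ it tends to $\infty$.

**The resolution $\Omega B$.** Let $O$ be a dg operad with $O(0)=0$ and $O(1)=\mathbb Z$. Let $H=C_*([0,1])$, with $d\gamma=[1]-[0]$. Then

$$\Omega BO(I)\cong\Big(\bigoplus_T\ \bigotimes_{V\in T}O(\langle V\rangle)\otimes H^{\otimes E(T)}\Big)\Big/\sim. \tag{1}$$

The relation contracts an edge labelled $[0]$ and composes the labels at its ends. Operad composition grafts trees along an edge labelled $[1]$, and signs follow the Koszul rule [BM, §8].

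This is an unpacking of the definition. Bar edges are labelled $\gamma$ and cobar edges $[1]$. In each bar component, the desuspension cancels the suspension of the root vertex, leaving one suspension for each bar edge. The two terms of $d\gamma$ are the cobar and bar differentials.

## 3. The combinatorial model

### Cacti

Fix weights $a$. A *colouring* is a step function $c:[0,1]\to I$, taken up to finitely many points, such that $c^{-1}(i)$ has measure $a_i/a_I$. Its *word* lists the colours of its maximal intervals. Disjoint sets $A,B\subset I$ *cross* if the word has a subsequence of four letters lying alternately in $A$ and $B$. A *cactus* is a colouring in which no two colours cross.

Divide the length of each interval of colour $i$ by $a_i/a_I$. These coordinates identify the cacti having a given word with a product of open simplices, one for each colour.

The closed product also embeds in the space of cacti, topologized by convergence in measure. Indeed, between two consecutive occurrences of $i$ lie all the occurrences of some other letter, so the coordinates can be recovered even when some of them vanish. This gives the usual finite regular CW complex $\mathcal C(I)$.

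We use the coordinates to identify these spaces for different $a$. By compactness, if $a^n\to a$ and the colourings of cacti $c^n$ converge almost everywhere to that of $c$, then $c^n\to c$.

For a colouring $c$, put

$$\mu_i(\phi)=\frac{a_I}{a_i}\int_0^\phi 1_{\{c=i\}},\qquad \hat c(\phi)=\big(c(\phi),\mu_{c(\phi)}(\phi)\big).$$

Thus $\hat c$ cuts up $[0,1]$ and reassembles the pieces, in order, into one copy of $[0,1]$ for each colour.

For a vertex $V$ of a tree $T$, define a colouring $c_V$ of weight $a^V$ as follows. Keep the intervals with colours in $V$, concatenate and rescale them, and replace each colour by the child of $V$ containing it.

The map $c\mapsto(c_V)_{V\in T}$ is a bijection on colourings. Its inverse, *composition*, obtains $\hat c$ by applying $\hat c_I$, then $\hat c_B$ for the selected child $B$, and so on until a leaf is reached. With the induced weights, composition is therefore strictly associative.

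Let $\mathcal C_T\subset\mathcal C(I)$ be the subcomplex where no two disjoint nodes of $T$ cross. Two disjoint nodes lie in different children of the smallest vertex containing both. So $c\in\mathcal C_T$ exactly when every $c_V$ is a cactus. The map $c\mapsto(c_V)$ is continuous, so by compactness composition gives homeomorphisms

$$\prod_{V\in T}\mathcal C(\langle V\rangle)\xrightarrow{\ \cong\ }\mathcal C_T, \tag{2}$$

continuous in $a$. Call the images of product cells *$T$-cells*.

**Lemma 1.** *For trees $T'\subset T$, every $T$-cell is a union of $T'$-cells. The $T$-cells do not depend on $a$.*

*Proof.* For $V\in T$, let $V'$ be the smallest vertex of $T'$ containing $V$. The word at $V$ for $T$ is obtained from the word at $V'$ for $T'$ by deleting and merging letters. So the words for $T'$ determine those for $T$. Taking $T'=\{I\}$ gives the second claim. ∎

Consequently composition is cellular, and its effect on chains is independent of $a$. For $a=\mathbf 1$ it is the usual composition of cacti. It therefore induces the operad $C_*(\mathcal C)$ of the theorem.

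### Cacti with edge lengths

Consider vectors $\ell=(\ell_S)$ indexed by the subsets $S\subset I$ with $1<|S|<|I|$. Regard $[0,1]^{E(T)}$ as a set of such vectors by extending by zero. Define the compact space

$$N(I)=\bigcup_T\ \mathcal C_T\times[0,1]^{E(T)}\ \subset\ \mathcal C(I)\times\prod_S[0,1].$$

Let $\partial N(I)$ be the subset where some $\ell_S=1$, and let the *interior* $N^\circ(I)$ be its complement. Partition $N(I)$ into the sets

$$e\times(0,1)^{E(T)\setminus F}\times\{1\}^F,\qquad e\text{ a $T$-cell},\quad F\subset E(T). \tag{3}$$

They are independent of $a$ and are indexed as in the theorem. The two edge colours are $F$ and its complement.

For fixed $a$, (2) identifies a point of $N(I)$ with a tree having edge lengths in $(0,1]$ and a cactus at each vertex. Grafting along an edge of length 1 defines

$$\circ_a:N(I/S)\times N(S)\longrightarrow N(I).$$

On the cactus coordinate this is cactus composition. So it is a continuous family of homeomorphisms onto the face $\{\ell_S=1\}$. It is associative with the induced weights. Cutting the edges of length 1 expresses every point uniquely as a composite of interior points.

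**Proposition 2.** *The sets (3) form a regular CW decomposition of $N(I)$. The map $\circ_a$ sends each product of cells onto a cell independent of $a$. With the induced composition, $C_*(N)\cong\Omega B\,C_*(\mathcal C)$.*

*Proof.* By (2), the closure of (3) is an embedded product of closed simplices and intervals, with (3) as its interior. By Lemma 1 its boundary is a union of cells, necessarily of lower dimension. This proves the first claim. The second holds because $\circ_a$ grafts the indexing trees.

For the third, consider the cellular maps

$$\prod_{V\in T}\mathcal C(\langle V\rangle)\times[0,1]^{E(T)}\longrightarrow N(I).$$

On $\{\ell_S=0\}$, this map is cactus composition followed by the map for $T\setminus\{S\}$. Hence these maps induce a chain map from (1), for $O=C_*(\mathcal C)$, to $C_*(N(I))$. It respects grafting and relabelling. The generators with no edge labelled $[0]$ span (1) and map bijectively to the cells (3), so it is an isomorphism. ∎

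## 4. The interior

For distinct points $z=(z_i)_{i\in I}$ and weights $a$, put

$$h(w)=\prod_j|w-z_j|^{a_j},\qquad \eta=\sum_j\frac{a_j\,dw}{w-z_j}.$$

Then $\operatorname{Re}\eta=d\log h$. A *flow line* is a nonconstant descending gradient line of $\log h$. The closed form $\operatorname{Im}\eta$ vanishes along flow lines.

### The cactus and the angles

Near $z_i$ there is a holomorphic coordinate $\zeta\sim w-z_i$ with $\eta=a_i\,d\zeta/\zeta$. Near $\infty$ there is one with $\zeta\sim w$ and $\eta=a_I\,d\zeta/\zeta$. Near each of its finitely many zeros, $\eta$ has the form $d(\zeta^m)$.

So exactly one flow line leaves $\infty$ in each direction, exactly one reaches $z_i$ from each direction, and only finitely many have an end at a zero of $\eta$. All the others run from $\infty$ to some $z_i$. Call these *rays*, and call their directions at $\infty$ *regular*.

For a regular direction $\phi\in\mathbb R$, let $z_{c(\phi)}$ be the end of its ray. Continue $\arg(w-z_{c(\phi)})$ along the ray from the initial value $\phi$, and let $\omega(\phi)\in\mathbb R$ be its final value. Call $\phi\mapsto(c(\phi),\omega(\phi))$ the *landing map* of $z$.

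On an interval of regular directions $c$ is constant, say $c=i$, because ending at $z_i$ is an open condition. The corresponding rays sweep out a *strip*, on which

$$\log h+2\pi\sqrt{-1}\,a_I\phi \tag{4}$$

is a holomorphic coordinate and a primitive of $\eta$. Comparing the two ends of the strip gives $a_i\,d\omega=a_I\,d\phi$.

The rays ending at $z_i$ lift to disjoint curves crossing the $\log(w-z_i)$-plane from right to left. Hence $\omega$ is increasing on $c^{-1}(i)$. There it commutes with integer translations, and its image omits only finitely many points modulo 1. It follows that $c^{-1}(i)\cap[0,1]$ has measure $a_i/a_I$, and that

$$\omega(\phi)=\theta^i+\mu_i(\phi)\qquad\text{when }c(\phi)=i, \tag{5}$$

for a unique **real** number $\theta^i$.

### The edge lengths

For nonempty $S\subset I$, let $\delta_S$ be the infimum of $\max_\Gamma h$ over paths $\Gamma$ passing through all $z_j$ with $j\in S$. It vanishes exactly when $S$ is a singleton. These points lie in one component of $\{h<\rho\}$ exactly when $\delta_S<\rho$.

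By the minimum principle, every component of $\{h<\rho\}$ contains some $z_j$. As $\rho$ varies, the label sets of the components are the nodes of a tree $T(z)$. The node $S$ occurs for $\delta_S<\rho\le\delta_{S^+}$, where $\delta_{I^+}=\infty$. For $1<|S|<|I|$ define

$$\ell_S=1-\max_{j\notin S}\frac{\delta_S}{\delta_{S\cup\{j\}}}. \tag{6}$$

This equals $1-\delta_S/\delta_{S^+}\in(0,1)$ if $S\in E(T(z))$, and it is zero otherwise.

For each node, take a corresponding component together with all the rays ending in it. A ray that enters a component stays there, so disjoint nodes give disjoint path-connected sets. By the Jordan curve theorem, their directions at infinity cannot alternate. Thus $c\in\mathcal C_{T(z)}$.

The data $c,\ell,\theta$ are invariant under translations and positive dilations. So we have a map

$$\Phi_a:\operatorname{Conf}(I)\to N^\circ(I),\qquad z\mapsto(c,\ell).$$

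**Proposition 3.** *$\Phi_a$ is bijective.*

*Proof of injectivity.* Suppose $z$ and $z'$ give the same $(c,\ell)$. Dilate both so that $\delta_I=1$. Then for every $\rho$, the components of $\{h<\rho\}$ and $\{h'<\rho\}$ induce the same partition of $I$.

Remove from $\mathbb R/\mathbb Z$ the directions that fail to be regular for $z$ or for $z'$. Each remaining arc gives a strip for each configuration. Matching the coordinates (4) gives a biholomorphism $f$ between the two unions of strips. Their complements consist of finitely many points and flow lines.

Let $\rho$ be a regular value of both $h$ and $h'$. By the maximum principle, a component of $\{h<\rho\}$ is bounded by a single smooth Jordan curve. If its label set is $S$, this curve is crossed by exactly the strips with colours in $S$. Since the strips are disjoint, they cross it in their cyclic order at infinity.

The same holds for $z'$, so at level $\rho$ the sides of the strips are paired in the same way for both configurations. Take corresponding points where two sides meet, and use as charts the primitives of $\eta$ and $\eta'$ that vanish there. In these charts $f$ is the identity on both sides, so it extends holomorphically. The same applies to $f^{-1}$.

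Only finitely many levels were excluded, and a flow line meets each level at most once. So $f$ extends to a biholomorphism between complements of finite sets, and is therefore a Möbius transformation. It fixes $\infty$, preserves directions there, and sends $z_i$ to $z_i'$. Hence $z=z'$ in $\operatorname{Conf}(I)$.

*Proof of surjectivity.* Let $(c,\ell)\in N^\circ(I)$, and let $T$ be the tree whose edges are the $S$ with $\ell_S>0$. Put $\delta_I=1$ and $\delta_S=(1-\ell_S)\delta_{S^+}$ for $S\in E(T)$. Put also $\delta_{\{i\}}=0$ and $\delta_{I^+}=\infty$. For each node $S$ take

$$Z_S=\{\zeta\in\mathbb C\cup\{\infty\}:\ \delta_S\le|\zeta|^{a_S}\le\delta_{S^+}\},$$

with the form $a_S\,d\zeta/\zeta$. This is a disc for the root and the leaves, and an annulus otherwise.

For each vertex $V$, glue the inner circle of $Z_V$ to the outer circles of its children, arc by arc, using the map $\hat c_V$ on arguments. The result is a closed connected oriented surface $X$.

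The gluing maps are translations in the coordinates $a_S\log\zeta$. Around an endpoint of an arc, an even number $2m$ of half-discs meet, and an $m$-th root gives a chart. So $X$ is a Riemann surface, and the forms glue to a meromorphic form whose only poles are the centres of the discs.

The seam at $V$ is a graph. It is obtained from a circle by identifying the end of each interval of $c_V$ with the start of the cyclically next interval of the same colour. We claim its Euler characteristic is $1-|\langle V\rangle|$.

Some letter occurs only once in the word of $c_V$: take any letter between a closest pair of equal letters, or any letter if none repeats. Its interval becomes a loop, and removing that loop leaves the graph of the cactus with this colour deleted. The claim follows by induction, since one colour gives a circle. Therefore

$$\chi(X)=|I|+1+\sum_{V\in T}\big(1-|\langle V\rangle|\big)=2.$$

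By uniformization, $X$ is the Riemann sphere. Choose its coordinate $w$ so that $w\sim\zeta$ at $\infty\in Z_I$, and let $z_i$ be the centre of $Z_{\{i\}}$. The glued form has the same simple poles and residues as $\eta$, so it equals $\eta$. Thus on each $Z_S$ we have $h=|\zeta|^{a_S}$, and the flow lines are radial. Following them gives the composite of the $c_V$, which is $c$. The sublevel sets of $h$ give the tree $T$ and the numbers $\delta_S$. So $\Phi_a(z)=(c,\ell)$. ∎

For $u\in N^\circ(I)$, put $\Psi_a(u)=\Phi_a^{-1}(u)$, and let $\theta_a^i(u)$ be the angles (5) of this configuration.

## 5. The boundary

Write an arbitrary $u\in N(I)$ as the composite, along a tree $T$, of interior points $u_V$. Define real numbers recursively from the root:

$$\alpha_I=0,\qquad \alpha_B=\alpha_V+\theta^B_{a^V}(u_V)\quad\text{for }B\in\langle V\rangle.$$

Extend $\theta$ to $N(I)$ by $\theta_a^i(u)=\alpha_{\{i\}}$. This function $\theta$ is fixed from now on.

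**Lemma 4.** *Let $\tau\in\mathbb R$. Suppose given bijections $G_a:N^\circ(J)\to\operatorname{Conf}(J)$, natural in $J$, for all weights and all $|J|\le k$. Then*

$$G_a(u)=\circ_T\big(R_{\tau\alpha_V}G_{a^V}(u_V)\big)_{V\in T} \tag{7}$$

*defines bijections $N(I)\to FM(I)$ for $|I|\le k$, and $\partial N(I)\to\partial FM(I)$ for $|I|\le k+1$. They are the unique extensions satisfying*

$$G_a(u\circ_a v)=G_{a/S}(u)\circ R_{\tau\theta^S_{a/S}(u)}\,G_{a|S}(v). \tag{$*_\tau$}$$

*Proof.* The angle $\alpha_V$ depends only on the $u_W$ with $W\supsetneq V$. So, given a point in the form (F2), we can solve (7) uniquely for the $u_V$, starting at the root. This proves bijectivity.

In $u\circ_a v$, the angles $\alpha_V$ of $u$ are unchanged, and those of $v$ all increase by $\theta^S_{a/S}(u)$. With (F1) this gives $(*_\tau)$. Conversely, $(*_\tau)$ determines the extension by induction on $|I|$. ∎

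Extend $\Psi_a$ to a bijection $N(I)\to FM(I)$ using $\tau=1$. To prove that it is a homeomorphism, we need to know that flow lines barely turn in an empty annulus.

**Lemma 5.** *Suppose $z_i=0$, and no $z_j$ lies in $r<|w|<r'$, where $0\le r<r'\le\infty$. Let $M\ge\kappa:=8a_I/a_i$. In the region $Mr\le|w|\le r'/M$, flow lines run inward from one end to the other, transversally to the circles about $0$, and $\arg w$ varies along them by at most $\kappa/M$.*

*Proof.* Write $\eta=q\,dw/w$, so that $q=\sum_j a_jw/(w-z_j)$. Let $S=\{j:|z_j|\le r\}$, which contains $i$. In the given region, estimating each term gives

$$|q-a_S|\le2a_I\Big(\frac r{|w|}+\frac{|w|}{r'}\Big)\le\frac{a_i}2.$$

Hence $\operatorname{Re}q\ge a_i/2$. In the coordinate $\log w$ the flow has direction $-\bar q$. So it runs inward, and

$$\left|\frac{d\arg w}{d\log|w|}\right|\le\frac{4a_I}{a_i}\Big(\frac r{|w|}+\frac{|w|}{r'}\Big).$$

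Integrating with respect to $\log|w|$ gives the bound. ∎

**Proposition 6.** *The maps $\Psi_a:N(I)\to FM(I)$ form a continuous family of homeomorphisms, and $\theta_a^i(u)$ is continuous in $(a,u)$.*

*Proof.* By compactness, it suffices to show that $\Psi_a^{-1}(p)$ and $\theta_a(\Psi_a^{-1}(p))$ are continuous in $(a,p)$. By density and a diagonal argument, it suffices to test sequences $(a^n,z^n)\to(a,p)$ with every $z^n$ in the interior.

Write $u=(c,\ell)=\Psi_a^{-1}(p)$ and $p=\circ_T(x_V)$, so that $x_V=R_{\alpha_V}\Psi_{a^V}(u_V)$. We allow $T=\{I\}$. Let $c^n,\omega^n,\theta^n,\ell^n$ be the data of $(a^n,z^n)$.

*Step 1: the lengths converge.* Fix $V\in T$ and rescale as in (F3). For suitable constants $b_n>0$, the functions $h^n/b_n$ converge locally uniformly to the function $h$ of $x_V$. For $S\subset V$, let $\bar S$ be the set of children of $V$ that meet $S$. Then

$$\delta_S(z^n)/b_n\longrightarrow\delta_{\bar S}(x_V).$$

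For the upper bound, take a nearly optimal path for $x_V$ and add short segments to reach the moving points. For the lower bound, note that the limit function is proper. So nearly optimal paths for $z^n$ cannot cross a fixed large circle, and the same argument applies in reverse inside that circle.

Now let $1<|S|<|I|$, and let $V$ be the smallest vertex containing $S$. Consider the ratios in (6). If $j\notin V$, the ratio tends to 0, as we see by working at the smallest vertex containing $S\cup\{j\}$. If $j\in V$, it tends to $\delta_{\bar S}(x_V)/\delta_{\overline{S\cup\{j\}}}(x_V)$. Hence

$$\ell^n_S\longrightarrow
\begin{cases}
1&\text{if }S=V,\\
0&\text{if $S$ is not a union of children of $V$},\\
\ell_{\bar S}(x_V)&\text{otherwise.}
\end{cases}$$

Rotations do not change lengths, so these limits are the lengths $\ell_S$ of $u$.

*Step 2: the expected landing map.* By (5), the landing map of $x_V$ sends $\alpha_V+\psi$ to $(B,\alpha_B+\psi')$, where $(B,\psi')=\hat c_V(\psi)$. So composing the landing maps of the $x_V$, from the root to a leaf, gives

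$$\phi\longmapsto\big(i,\ \theta_a^i(u)+\mu_i(\phi)\big),\qquad i=c(\phi). \tag{8}$$

This composite is defined for all but finitely many $\phi\in[0,1]$. Fix such a $\phi$. Let

$$I=V_0\supset V_1\supset\dots\supset V_{m+1}=\{i\}$$

be the nodes visited, and let $\phi=\phi_0,\phi_1,\dots,\phi_{m+1}$ be the successive angles.

*Step 3: the landing maps converge.* Translate so that $z_i^n=0$. Put $r_k=r^n_{V_k}$ for $0\le k\le m$, and $r_{m+1}=0$. By (F3), $r_{k+1}/r_k\to0$. Also by (F3), there is $\varepsilon>0$ such that, for large $n$, every $z_j^n$ with $j\ne i$ lies in one of the annuli $\varepsilon r_k\le|w|\le r_k$.

We prove the following by induction on $k$.

> For every sufficiently large $M$ and all $n\ge n(M)$, the flow line of $z^n$ with direction $\phi$ reaches $|w|=Mr_k$ with argument $\phi_k+O(1/M)$.

Arguments are continued as real numbers, and the implied constants are independent of $M$ and $n$. For $k=m+1$, the statement means that the line ends at $0$ with that limiting argument.

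The case $k=0$ is Lemma 5. Assume the statement for some $k\le m$. Consider the flow lines of $x_{V_k}$ through the closed arc of $|w|=M$ given by the bound $\phi_k+O(1/M)$. By Lemma 5, their directions at infinity are $\phi_k+O(1/M)$.

For large $M$, these directions lie in the interval of regular directions containing $\phi_k$, on which the landing angle is affine. So these lines end at $0$ with argument $\phi_{k+1}+O(1/M)$. By Lemma 5 again, they cross $|w|=\varepsilon/M$ transversally with argument $\phi_{k+1}+O(1/M)$.

Their segments between the two circles form a compact set containing no zero or pole. Near this set, the form $\eta$ of $z^n/r_k$ converges uniformly to that of $x_{V_k}$. By continuous dependence for ordinary differential equations, for large $n$ our flow line reaches $|w|=\varepsilon r_k/M$ with argument $\phi_{k+1}+O(1/M)$. Lemma 5 then carries it to $|w|=Mr_{k+1}$, which completes the induction.

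Since $M$ is arbitrarily large, $c^n(\phi)=c(\phi)$ for large $n$, and $\omega^n(\phi)$ converges to the angle in (8). Thus $c^n\to c$ almost everywhere, and so in $\mathcal C(I)$. It follows that $\mu_i^n\to\mu_i$. Comparing (5) with (8) at one direction of each colour gives $\theta^n\to\theta_a(u)$. ∎

## 6. Removing the weights and the rotations

The model has an explicit collar. Write $r\cdot(c,\ell)=(c,r\ell)$. A point whose largest edge length is $r\ge\frac12$ is uniquely of the form $r\cdot u$ with $u\in\partial N(I)$.

Let $(f_s)_{s\in[0,1]}$ be an isotopy of $\partial N(I)$ with $f_0=\mathrm{id}$. Define a homeomorphism $\operatorname{Ext}(f)$ of $N(I)$ by

$$r\cdot u\longmapsto r\cdot f_{2r-1}(u)\qquad(\tfrac12\le r\le1),$$

and by the identity elsewhere. It restricts to $f_1$ on the boundary, depends continuously on $f$, and is the identity if $f$ is constant.

If every $f_s$ maps each cell onto itself, then so does $\operatorname{Ext}(f)$. This is because, for fixed $r$, the cell containing $u$ determines the cell containing $r\cdot u$.

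**Proposition 7.** *There are homeomorphisms $G_{a,t}:N(I)\to FM(I)$ for $t\in[0,1]$, continuous in $(a,t)$, natural in $I$, and preserving interiors, such that:*

1. *$G_{a,0}=\Psi_a$;*
2. *for each $t$, the maps $G_{a,t}$ satisfy $(*_{1-t})$;*
3. *for each cell $e$, the set $G_{a,1}(e)$ is independent of $a$.*

*Proof.* We use induction on $|I|$. The construction includes the case $|I|=2$, where the boundary is empty and $\operatorname{Ext}$ is always the identity.

Lemma 4, applied with $\tau=1-t$ to the maps already constructed, gives bijections

$$g_{a,t}:\partial N(I)\to\partial FM(I).$$

By $(*_{1-t})$ and Proposition 6, they are continuous on each closed face $\{\ell_S=1\}$, jointly with $(a,t)$. So they form a continuous family of homeomorphisms. By property 1 for smaller sets, $g_{a,0}$ is the restriction of $\Psi_a$.

Every boundary cell has the form $e\circ_a e'$, with $e,e'$ independent of $a$. Its image

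$$g_{a,1}(e\circ_a e')=G_{a/S,1}(e)\circ G_{a|S,1}(e')$$

is independent of $a$ by induction. Thus $g_{\mathbf 1,1}^{-1}g_{a,1}$ maps each boundary cell onto itself.

Put $a(s)=(1-s)\mathbf 1+sa$, and define

$$
\begin{aligned}
L_{a,t}&=\Psi_a\,\operatorname{Ext}\big(s\mapsto g_{a,0}^{-1}\,g_{a,st}\big),\\
D_a&=\operatorname{Ext}\big(s\mapsto g_{\mathbf 1,1}^{-1}\,g_{a(s),1}\big),\\
K_a&=L_{a,1}^{-1}\,L_{\mathbf 1,1}\,D_a.
\end{aligned}
$$

The map $L_{a,t}$ extends $g_{a,t}$, and $L_{a,0}=\Psi_a$. The map $D_a$ sends each cell onto itself. The map $K_a$ is the identity on the boundary, and $K_{\mathbf 1}=\mathrm{id}$. Set

$$G_{a,t}=L_{a,t}\,K_{a(t)}.$$

Property 1 holds because $K_{a(0)}=\mathrm{id}$. Property 2 holds, and interiors are preserved, because $G_{a,t}$ extends $g_{a,t}$. Property 3 holds because $G_{a,1}=L_{\mathbf 1,1}D_a$. All the formulas are continuous in the parameters and natural in $I$. ∎

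### Proof of the theorem

Transport the regular CW structure of Proposition 2 to $FM(I)$ by $G_{\mathbf 1,1}$. The weight $\mathbf 1$ is fixed by permutations, so this homeomorphism is equivariant. This proves (1).

By Proposition 7, every $G_{a,1}$ gives the same cells with the same labels, and

$$G_{a/S,1}(u)\circ G_{a|S,1}(v)=G_{a,1}(u\circ_a v). \tag{9}$$

By Proposition 2, partial composition in $FM$ therefore maps each product of cells homeomorphically onto a cell. Full compositions are iterated partial compositions, and the unit is the single cell of $FM(1)$. This proves (2).

The $G_{a,1}$ form a continuous family of cellular isomorphisms over the convex set of weights. They therefore all induce the same isomorphism $C_*(N(I))\to C_*(FM(I))$. By (9), these isomorphisms form a map of operads. Proposition 2 now gives

$$C_*(FM)\cong C_*(N)\cong\Omega B\,C_*(\mathcal C),$$

which is (3). ∎
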